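\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zl}{\mathbb{Z}_l}
\newcommand{\ql}{\mathbb{Q}_l}
\newcommand{\qc}{\mathbb{Q}_l^{\mathrm c}}
\newcommand{\La}{\Lambda}
\newcommand{\Lb}{\Lambda_\bullet}
\newcommand{\Ga}{\Gamma}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Section}[2]{\par\bigskip\medskip{\large #1\,. \ {\sc #2}}\par\nopagebreak}
\newenvironment{stm}[1]{\begin{description}\item[{\normalfont\scshape #1.}]\itshape}{\end{description}}
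\newcommand{\proof}{{\sc Proof.} \ }
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{The `main conjecture' of equivariant Iwasawa theory\\ by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The following data are fixed throughout.
\begin{enumerate}
\item[] $l$ is an odd prime and $k$ a totally real number field with cyclotomic
$\zl$-extension $k_\infty$. The field $K$ is totally real, Galois over $k$ and finite over
$k_\infty$. We put $G=G(K/k)$ and $\Ga_k=G(k_\infty/k)$.
\item[] $S$ is a finite set of primes of $k$ which includes the infinite ones and those
ramified in $K$, and $X$ is the Galois group of the maximal abelian $S$-ramified
$l$-extension of $K$.
\end{enumerate}
Write $\La G=\zl[[G]]$, let $\cQ G$ be its total ring of fractions, and let
$\partial:K_1(\cQ G)\to K_0T(\La G)$ be the boundary map to the Grothendieck group of
finitely generated torsion modules of finite projective dimension. If $\chi$ is the
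character of a $\qc$-representation $\rho$ of $G$ with open kernel, then
$g\mapsto\rho(g)\bar g$, with $\bar g$ the image of $g$ in $\Ga_k$, maps $\cQ G$ to a matrix
ring over $\qc\otimes\cQ\Ga_k$. Taking determinants associates to $\Theta\in K_1(\cQ G)$ a
homomorphism $\Det\Theta$ from the group $R(G)$ of virtual characters to
$(\qc\otimes\cQ\Ga_k)^\times$.

Ritter and Weiss [RW2] attach two objects to $K/k$ and $S$. One is a class
$\mho\in K_0T(\La G)$ refining $X$. The other is a homomorphism $L_{K/k}$ of the kind just
described, whose value at $\chi$ is the Iwasawa power series quotient of the $S$-truncated
$l$-adic Artin $L$-function of $\chi$. We give a short proof of the main result of [RW6].

\begin{stm}{Theorem}
If the $\mu$-invariant of $X$ vanishes, there exists $\Theta\in K_1(\cQ G)$ with
$\Det\Theta=L_{K/k}$ and $\partial\Theta=\mho$.
\end{stm}

This is their `main conjecture' without its uniqueness assertion, for which see [RW7]. The
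two proofs known to us are those of Ritter and Weiss [RW6] and of Kakde [Ka1]; they are
compared in [Ve]. Both extend the integral logarithm to a completed localization of $\La G$,
and both obtain congruences between abelian pseudomeasures from Hilbert modular forms. The
long part is to show that these congruences suffice. In [RW6] this takes a chain of
reductions from earlier papers, a modified restriction map, and successive corrections in a
minimal counterexample. In [Ka1] (see also [SV]) it takes a description of $K_1$ of Iwasawa
algebras, and of its image after localization, by several families of relations.

Here we keep the finite sets which cause the congruences, instead of the congruences
themselves. Sets can be multiplied, so they can be substituted into the series for $\log$,
and integrality becomes the statement that a certain group acts freely. The logarithm is
then needed only for finite groups, and the $q$-expansion principle only over $\Q$.

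For the definition, let $G$ be any profinite group and $N$ an open normal subgroup such that
$G/N$ is an $l$-group. Let $U,V$ range over the subgroups between $N$ and $G$. For $U\le V$
the transfer induces a ring homomorphism $\ver_V^U:\La V^\ab\to\La U^\ab$. A {\em labelled
set} is a finite $G/N$-set $I$ with labels $a_U(i)\in\La U^\ab$, given for every $U$ and
every $U$-fixed point $i\in I^U$, such that
$$a_{gUg^{-1}}(gi)=g\,a_U(i)\,g^{-1}\quad(g\in G),\qquad
a_U(i)=\ver_V^U a_V(i)\quad(U\le V,\ i\in I^V).$$
Its {\em count} is the family
$$\Big(\sum_{i\in I^U}a_U(i)\Big)_U\in\prod_U\La U^\ab .$$
The counts form a ring $\cB=\cB(G,N)$.

Our first source of counts is linear algebra. For $x\in\La G$ and any open subgroup $U$, let
$\delta_U(x)$ be the determinant of right multiplication by $x$ on the free
$\La U^\ab$-module $\La U^\ab\otimes_{\La U}\La G$.

\begin{stm}{Proposition 1}
For every $x\in\La G$ the family $(\delta_U(x))_U$ is a count.
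\end{stm}

In the next two statements $G=G(K/k)$ again. The second source of counts is arithmetic. Let
$\lambda_U\in\cQ U^\ab$ be the pseudomeasure [Se2] of the abelian extension $K^{[U,U]}/K^U$
with respect to $S$.

\begin{stm}{Proposition 2}
There are elements $h_U\in U^\ab$ of infinite order such that $(1-h_U)_U$ and
$((1-h_U)\lambda_U)_U$ are counts.
\end{stm}

To compare the two we have to divide. Choose a central open subgroup $\Ga\simeq\zl$ of $G$
inside $N$, set $\Sigma=\La\Ga\setminus l\La\Ga$, and write $\Lb$ for $\Sigma^{-1}\La$. As
$[U,U]$ is finite, $\Ga$ embeds in every $U^\ab$.

\begin{stm}{Proposition 3}
Let $c\in\prod_U\La U^\ab$. If $b$ and $cb$ are counts and every $b_U$ is a unit of
$\Lb U^\ab$, then $c$ is a count.
\end{stm}

The last step concerns finite groups only. For these, $\Det(y)(\chi)$ means $\det\rho(y)$.

\begin{stm}{Theorem 4}
Let $G$ be a finite group and $f:R(G)\to(\qc)^\times$ a homomorphism. Suppose that for every
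subgroup $U$ there is $f_U\in\zl[U^\ab]^\times$ with $f(\ind_U^G\alpha)=\alpha(f_U)$ for all
linear characters $\alpha$ of $U$. Suppose also that $(f_U)_{N\le U\le E}\in\cB(E,N)$
whenever $N\lhd E\le G$ and $E/N$ is an $l$-group. Then $f\in\Det\zl[G]^\times$.
\end{stm}

Much of the framework is inherited. Dividing the $L$-function by a preimage of $\mho$ and
studying the quotient on abelian subquotients is the strategy of Burns and Kato (see [Bu],
[Ka1]). The use of the $q$-expansion principle for such questions is due to Kato [Kt] and to
Ritter and Weiss, and restricting Eisenstein series all the way to $\Q$ goes back to Siegel
and to Serre [Se1]. The pairs $(\nu,\fa)$ of \S3 occur in [RW5] and [Ka2]. An equivariant
expansion of the determinant occurs in the proof of the M\"obius--Wall congruence in [RW6],
and Propositions 1 and 2 are set-theoretic forms of that congruence and of the one in [RW5].
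The division of \S4 into an integrality step and a torsion step follows [RW4], and cyclic
subgroups are already central in [Ka1]. The ring $\cB$ is a Burnside ring with coefficients,
of the type studied by Dress [Dr] and Boltje [Bo]. The induction argument of \S5 is standard.
What we believe to be new is the use of $\cB$ in this problem and, above all, Lemma {\sc b},
a variant of necklace counting.

The results we quote are stated in \S1. Propositions 1 and 3 are proved in \S2,
Proposition 2 in \S3, and Theorem 4 in \S\S4,5. They are combined in \S6.

\Section{1}{Prerequisites}

The ring $\Lb G$ is independent of $\Ga$. It is semilocal, so its $K_1$ is represented by
units. On $K_1(\cQ G)$, let $\delta_U$ be restriction to $U$ followed by deflation to
$U^\ab$; this agrees with the definition above. For a linear character $\alpha$ of $U$ of
finite order put $\tilde\alpha(u)=\alpha(u)\bar u$. The shape of a monomial representation
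and the induction formula for Artin $L$-functions give
\begin{equation}\tag{1.1}
(\Det\Theta)(\ind_U^G\alpha)=\tilde\alpha(\delta_U\Theta),\qquad
L_{K/k}(\ind_U^G\alpha)=\tilde\alpha(\lambda_U).
\end{equation}
By Brauer's theorem the characters $\ind_U^G\alpha$ generate $R(G)$.

We need two facts from Iwasawa theory. The hypothesis $\mu=0$ says that $X$ is finitely
generated over $\zl$, and it is inherited by all the extensions $K^{[U,U]}/K^U$.
\begin{enumerate}
\item[(Q1)] $\mho$ is the class of the perfect complex Pontryagin dual to
$R\Gamma(\fo_{K,S},\ql/\zl)$, whose cohomology groups are $X$ and $\zl$ [Ve, \S3]. It is
compatible with restriction to open subgroups and with deflation modulo finite normal
subgroups [Ka1, \S2]. If $\mu=0$, the complex is $\Sigma$-torsion, and so
$\mho=\partial\Theta_0$ for some $\Theta_0\in K_1(\Lb G)$, because the boundary map for
$\La G\to\Lb G$ is onto [Ka1, \S2.2].
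\item[(Q2)] If $G$ is abelian and $\mu=0$, then $\partial\lambda_G=\mho$. This is the theorem
of Wiles [Wi], in the form given in [RW1, Theorem 11].
\end{enumerate}

Next come the results of Deligne and Ribet. Let $U$ be open and $F=K^U$. Ideals $\fa$ are
always integral and prime to $S$; they have a norm $\cN\fa$ and an Artin symbol
$[\fa]\in U^\ab$. Let $\kappa:G\to1+l\zl$ be the pro-$l$ part of the cyclotomic character, so
that $\kappa([\fa])^n=\cN\fa^n$ if $l-1$ divides $n$. For a locally constant function $\ve$
on $U^\ab$ put $\zeta_F(s,\ve)=\sum_\fa\ve([\fa])\cN\fa^{-s}$ and $\ve_h(u)=\ve(hu)$. Below,
$n\ge4$ is a multiple of $l-1$.
\begin{enumerate}
\item[(Q3)] For $h\in U^\ab$ we have $(1-h)\lambda_U\in\La U^\ab$. If $\ve$ is $\Q$-valued,
then $\zeta_F(1-n,\ve)\in\Q$ and ([DR], [Se2])
$$\int\ve\kappa^n\,d\big((1-h)\lambda_U\big)=\zeta_F(1-n,\ve)-\kappa(h)^n\zeta_F(1-n,\ve_h).$$
\item[(Q4)] The series
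$$E_F(n,\ve;q)=2^{-[F:\Q]}\zeta_F(1-n,\ve)+\sum_{0\ll\nu\in\fo_F}\ \sum_{\fa\ni\nu}
\ve([\fa])\,\cN\fa^{n-1}q^{\tr_{F/\Q}\nu}$$
is an elliptic modular form of weight $n[F:\Q]$ on some $\Ga_1(M)$, where every prime factor
of $M$ lies below $S$ or ramifies in $F$. The diamond operator $\langle d\rangle$ replaces
$\ve$ by $\ve_{[d\fo_F]}$.\footnote{By linearity one may take $\ve$ to be a character, which
is totally even because $K$ is totally real. The series is then the restriction to the
diagonal of the Hilbert Eisenstein series with character $\ve$; see [DR, Theorem 6.1] and
[Sh, \S3].}
\item[(Q5)] Let $\varphi=\sum_{m\ge0}a_m(\varphi)q^m\in\Q[[q]]$ be a modular form of weight
$w>0$ on $\Ga_1(M)$, with $l\mid M$. If $a_m(\varphi)\in\zl$ for all $m\ge1$, then
$a_0(\varphi)-d^wa_0(\varphi|\langle d\rangle)\in\zl$ for every $d>0$ prime to $M$. This is
the $q$-expansion principle [DR, (0.3)] for the field $\Q$.
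\end{enumerate}

Finally we need three classical theorems on finite groups. In them $R$ is the ring of
integers of a finite unramified extension of $\ql$, and $T$ applied to a group ring denotes
the free module on the conjugacy classes.
\begin{enumerate}
\item[(Q6)] (Oliver, Taylor, Wall.) Let $P$ be a finite $l$-group and let $\Phi$ be the
Frobenius-semilinear map of $T(R[P])$ induced by $g\mapsto g^l$. Every element of the kernel
of $T(R[P])\to R[P^\ab]$ equals $(1-\frac1l\Phi)\log y$ for some $y\in R[P]^\times$ with
image $1$ in $R[P^\ab]$. The torsion units of $R[P^\ab]$ are $\mu_R\times P^\ab$, where
$\mu_R$ is the group of roots of unity of $R$.\footnote{Both statements are read off from the
exact sequence $1\to\mu_R\times P^\ab\to\Det R[P]^\times\to T(R[P])\to P^\ab\to1$ of the
integral logarithm [Ol, Theorems 6.6 and 7.3], applied to $P$ and to $P^\ab$.}
\item[(Q7)] (Witt, Berman; [Se3, \S12.6].) Let $G$ be finite and $F$ a field of
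characteristic $0$. The trivial character is an integral combination of characters induced
from $F$-representations of subgroups $C\rtimes Q$ of the following kind: $Q$ is a $p$-group
for some prime $p$, $C$ is cyclic of order prime to $p$, and $Q$ acts on $C$ through power
maps given by $G(F(\mu_{|G|})/F)$.
\item[(Q8)] (Taylor; [Ta, Chapter 8].) Let $G$ be finite. An element of $\Det R[G]^\times$
which commutes with the action of $G(\qc/\ql)$ lies in $\Det\zl[G]^\times$.
\end{enumerate}

\Section{2}{Proof of Propositions 1 and 3}

Put $W_U=N_G(U)/U$. For a finite group $W$ acting on a ring, $\tr_W$ is the sum over the
elements of $W$. Given $V$ and $a\in\La V^\ab$, there is exactly one labelling of $G/V$ in
which the trivial coset has $V$-label $a$. Call its count $[V,a]$. This is additive and
continuous in $a$, and does not change when $(V,a)$ is conjugated. Its $U$-component is zero
unless $U$ is conjugate to a subgroup of $V$, and its $V$-component is $\tr_{W_V}a$.
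Decomposing into orbits, we can write every count as
\begin{equation}\tag{2.1}
x=\sum_V\,[V,a_V]\qquad\text{($V$ running through representatives of the conjugacy classes).}
\end{equation}

\begin{stm}{Lemma a}
\begin{enumerate}
\item[i)] $\cB$ is a closed $\zl$-subalgebra of $\prod_U\La U^\ab$. Factoring out a closed
normal subgroup of $G$ contained in $N$ takes counts to counts.
\item[ii)] If $x\in\cB$ and $[V:U]=l$, then $x_U\equiv\ver_V^Ux_V\bmod\tr_{V/U}\La U^\ab$.
\item[iii)] If $x\in\cB$ and $x_V=0$ whenever $|V/N|>|U/N|$, then
$x_U\in\tr_{W_U}\La U^\ab$.
\end{enumerate}
\end{stm}

\proof i) Disjoint unions give sums. Cartesian products, with the labels multiplied, give
products. Labels may be scaled by $\zl$, and transfer commutes with passage to the quotient.
By (2.1), $\cB$ is a continuous image of a compact group.

ii) The points of $I^U\setminus I^V$ form free $V/U$-orbits, and each orbit contributes a
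trace.

iii) We have $|W_V|\cdot[V,a]=[V,\tr_{W_V}a]$, so a non-zero $[V,a]$ has non-zero
$V$-component. Omit the zero terms of (2.1). If $V$ has maximal size among those remaining,
then $x_V=[V,a_V]_V\ne0$. So none of them is larger than $U$, and $x_U$ is $0$ or
$\tr_{W_U}a_U$. \qed

We prove Proposition 1. Finite sums of group elements, with repetitions allowed, are dense in
$\La G$. Since $\cB$ is closed, we may assume $x=\sum_{j\in J}g_j$ with $J$ finite. Let $I$
be the set of functions $\phi:G\to J$ which are constant on cosets of $N$ and for which
$$m_\phi:G\to G,\qquad t\mapsto t\,g_{\phi(t)}$$
is bijective. The group $G/N$ acts on $I$ by $(g\phi)(t)=\phi(g^{-1}t)$.

Let $\mathcal T$ represent the cosets $Ut$. A function $\phi$ invariant under $U$ amounts to
a function $\mathcal T\to J$. Write $m_\phi(t)=u_tt'$ with $u_t\in U$ and
$t,t'\in\mathcal T$. Then $\phi\in I$ exactly when $t\mapsto t'$ is a permutation, and in
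that case we put
$$a_U(\phi)=\sgn(t\mapsto t')\prod_{t\in\mathcal T}u_t\ \in\La U^\ab .$$
This is the determinant of the monomial map $m_\phi$ on $\La U^\ab\otimes_{\La U}\La G$, so
it does not depend on $\mathcal T$. Row $t$ of the matrix of $x$ is the sum of the vectors
$tg_j$, and multilinearity in the rows gives $\delta_U(x)=\sum_{\phi\in I^U}a_U(\phi)$.

It remains to check the two rules for labels. The first follows from
$m_{g\phi}(gt)=g\,m_\phi(t)$. For the second let $U\le V$ and $\phi\in I^V$. Now let
$\mathcal T$ represent $V\backslash G$, with $m_\phi(t)=v_tt'$, and let $\mathcal R$
represent $U\backslash V$. Write $rv_t=u_{r,t}r'$ with $u_{r,t}\in U$ and
$r,r'\in\mathcal R$. Then $m_\phi(rt)=u_{r,t}\,r't'$, and $\prod_ru_{r,t}=\ver_V^Uv_t$ by the
definition of the transfer. For each $t$ the permutation $r\mapsto r'$ has odd order, and
$|\mathcal R|$ is odd, so $rt\mapsto r't'$ has the same sign as $t\mapsto t'$. Hence
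$a_U(\phi)=\ver_V^Ua_V(\phi)$. \qed

We turn to Proposition 3, and first observe that
\begin{equation}\tag{2.2}
\La U^\ab\cap\tr_{W_U}\Lb U^\ab=\tr_{W_U}\La U^\ab .
\end{equation}
Indeed, choose representatives for the image of $U$ in $\Ga_k$ modulo the image of $\Ga$.
Their full preimage in $U^\ab$ is a $\La\Ga$-basis of $\La U^\ab$ which $W_U$ permutes. The
traces are those invariant elements whose coefficient at each basis element is divisible by
the order of its stabilizer. As $l$ is a prime element of $\La\Ga$, multiplication by an
element of $\Sigma$ does not affect this condition.

The family $c$ is equivariant for conjugation, because $b$ and $cb$ are. If $c\ne0$, take $U$
of maximal size with $c_U\ne0$. By Lemma {\sc a}\,iii), $c_Ub_U$ is a trace. Since $b_U$ is a
$W_U$-invariant unit of $\Lb U^\ab$, (2.2) gives $c_U=\tr_{W_U}a$ with $a\in\La U^\ab$. The
family $c-[U,a]$ again satisfies the hypothesis. It vanishes at the conjugates of $U$ and
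agrees with $c$ at all other subgroups of the same or larger size. After finitely many such
subtractions we reach $0$. \qed

\Section{3}{Proof of Proposition 2}

Put $L=K^N$, and write $F=K^U$ for $N\le U\le G$. Fix a prime number $d$ which is unramified
in $L$ and does not lie below $S$, and set $h_U=[d\fo_F]$. This has infinite order, since
$\kappa(h_U)^{l-1}=d^{(l-1)[F:\Q]}$. Transfer corresponds to extension of ideals, so
$(1-h_U)_U=[G,1-h_G]$ is a count.

For $m\ge1$ define
$$b_{m,U}=\sum_{(\nu,\fa)}\cN\fa^{-1}[\fa]\ \in\La U^\ab,$$
summed over the finitely many pairs formed by an ideal $\fa$ of $F$ and a totally positive
$\nu\in\fa$ with $\tr_{L/\Q}\nu=m$.

{\sc Claim\,:} \ {\em $b_m=(b_{m,U})_U$ is a count.}

\proof For $e\ge1$ consider the $G/N$-set of triples $(\nu,\mathfrak A,\xi)$, where
$(\nu,\mathfrak A)$ is such a pair for the field $L$ and $\xi\in(\fo_L/\mathfrak A)^e$. As
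$L/k$ is unramified outside $S$, the pair $(\nu,\mathfrak A)$ is fixed by $U$ exactly when
$\nu\in F$ and $\mathfrak A=\fa\fo_L$ for an ideal $\fa$ of $F$. In that case
$(\fo_L/\mathfrak A)^U=\fo_F/\fa$, because $|U/N|$ is invertible modulo $\mathfrak A$. Give a
$U$-fixed triple the label $[\fa]$. The Artin symbol obeys both rules for labels, and the
count is $(\sum_{(\nu,\fa)}\cN\fa^{e}[\fa])_U$. Now take $e=(l-1)l^j-1$, let $j\to\infty$,
and use that $\cB$ is closed. \qed

We pass from these coefficients to the constant term
$$x=\big(2^{-[F:\Q]}(1-h_U)\lambda_U\big)_U .$$
By Pontryagin duality, $x\in\cB$ will follow if $\theta(x)=0$ for every continuous
homomorphism $\theta:\prod_U\La U^\ab\to\ql/\zl$ vanishing on $\cB$. Put $n_U=2(l-1)[L:F]$,
so that $w=n_U[F:\Q]$ does not depend on $U$. On each factor, $\theta$ is integration of a
locally constant $\ql/\zl$-valued function. Its product with $\kappa^{-n_U}$ is still locally
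constant, so there are locally constant functions $\ve_U:U^\ab\to\Q$ with
$$\theta(y)=\sum_U\int\ve_U\kappa^{n_U}\,dy_U\ \bmod\zl\qquad\text{for all }y.$$
By (Q4),
$$\varphi=\sum_UE_F\big(n_U,\ve_U;q^{[L:F]}\big)\in\Q[[q]]$$
is a modular form of weight $w$ on some $\Ga_1(M)$ with $l\mid M$ and $d\nmid M$. Here the
substitution $q\mapsto q^{[L:F]}$ multiplies the level by a power of $l$ and commutes with
$\langle d\rangle$. For $m\ge1$ we have $a_m(\varphi)\bmod\zl=\theta(b_m)$, which is zero by
the Claim. On the other hand $\kappa(h_U)^{n_U}=d^w$, so (Q3) and (Q4) give
$$\theta(x)=a_0(\varphi)-d^wa_0(\varphi|\langle d\rangle)\ \bmod\zl .$$
This is zero by (Q5), whence $x\in\cB$. To finish, multiply $x$ by the family
$2^{[F:\Q]}=\delta_U(2^{[k:\Q]})$, which is a count by Proposition 1. \qed

\Section{4}{Theorem 4 for direct products}

In this section $G=Z\times P$ is finite, $Z$ is abelian of order prime to $l$, and $P$ is an
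$l$-group. We take $N=Z$, so all subgroups $U,V$ contain $Z$. The coefficient of a group
element $g$ in $a$ is written $a[g]$.

Let $g\in G\setminus Z$, and put $U=Z\langle g\rangle$ and $W=C_G(g)/U$, an $l$-group. Note
that $g$ generates the non-trivial $l$-group $U/Z$. If $v^l=g$, then $Z\langle v\rangle$ is
abelian and contains $U$ with index $l$.

\begin{stm}{Lemma b}
For every $z\in\cB$ and $n\ge1$,
$$(z_U)^n[g]-\sum_{v\in G,\ v^l=g}(z_{Z\langle v\rangle})^n[v]\ \in\ n\,|W|\,\zl .$$
\end{stm}

\proof Expand the $a_V$ of (2.1) into group elements. Then $z$ is the count of a set $I$ with
labels $\omega(i)e_V(i)$, where the weight $\omega(i)\in\zl$ is constant on orbits and the
$e_V(i)\in V^\ab$ obey the two rules. Extend $\omega$ and $e_V$ multiplicatively to
$n$-tuples. Then $(z_U)^n[g]$ and $(z_{Z\langle v\rangle})^n[v]$ are the total weights of
$$Y=\{y\in(I^U)^n:e_U(y)=g\}\quad\text{and}\quad
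Y_v=\{y\in(I^{Z\langle v\rangle})^n:e_{Z\langle v\rangle}(y)=v\}.$$
Since $U$ is central in $C_G(g)$, the group $W$ acts on $I^U$ without changing $e_U$, and so
acts on $Y$. For the same reason $\ver_V^U(v)=v^{[V:U]}$ whenever $v\in V$ and
$U\le V\le C_G(g)$. In particular $Y_v\subseteq Y$, and the points of $Y_v$ have non-trivial
stabilizer in $W$.

Conversely, suppose that $y\in Y$ has stabilizer $V'>U$ in $C_G(g)$. Then
$g=\ver_{V'}^Ue_{V'}(y)=s^{[V':U]}$ for some $s\in V'$. The image of $s$ in $V'/Z$ therefore
has order $[V':U][U:Z]$, so $V'/Z$ is {\em cyclic}. Thus $V'$ has exactly one subgroup $V$
containing $U$ with index $l$. The element $v=e_V(y)$ satisfies $v^l=g$ and
$Z\langle v\rangle=V$, and it is the only $v$ with $y\in Y_v$. Consequently the expression in
the lemma is the total weight of
$$Y^\circ=\{y\in Y: y\text{ has trivial stabilizer in }W\}.$$

Let $D$ be the Sylow $l$-subgroup of the cyclic group of order $n$ which rotates the
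coordinates. The $l$-group $W\times D$ acts on $Y^\circ$ and preserves weights. It acts
freely. Otherwise some element $(\sigma,r)$ of order $l$ fixes some $y\in Y^\circ$, and
$r\ne1$ by the definition of $Y^\circ$. So $r$ permutes the $n$ positions in cycles of length
$l$. Along a cycle the coordinates of $y$ are $W$-translates of one another, hence have the
same label $e_U$. This makes $g=e_U(y)$ an $l$-th power in $U$, which is impossible for a
generator of $U/Z$. The total weight is therefore divisible by $|W||D|$, and
$|D|\zl=n\zl$. \qed

\begin{stm}{Lemma c}
Let $f:R(G)\to(\qc)^\times$ be a homomorphism, and let $(f_U)_U\in\cB(G,Z)$ be a family of
units with $f(\ind_U^G\alpha)=\alpha(f_U)$ for all $U\ge Z$ and all linear $\alpha$. Then
$f\in\Det\zl[G]^\times$.
\end{stm}

\proof By Proposition 1 we may multiply $f$ by elements of $\Det\zl[G]^\times$. The kernel of
$\zl[G]\to\zl[G^\ab]$ lies in the radical, so $f_G$ lifts to a unit, and we may assume
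$f_G=1$.

If $[V:U]=l$, then $\ver_V^U$ preserves radicals and $\tr_{V/U}$ takes values in the radical.
So Lemma {\sc a}\,ii) and descending induction show that every $z_U=1-f_U$ is in the radical.
Each irreducible character of $G$ is induced from a linear character of some $U\ge Z$, so the
values of $f$ are principal units. Define a class function $\eta$ by
$$\log f(\chi)=\frac1{|G|}\sum_{g\in G}\eta(g)\chi(g)\qquad(\chi\in R(G)).$$
For abelian $U\ge Z$, Frobenius reciprocity gives
\begin{equation}\tag{4.1}
\eta(u)=|U|\cdot(\log f_U)[u]\qquad(u\in U).
\end{equation}
In particular $\eta$ is $\ql$-valued. Let $\Phi$ be the $\ql$-linear map of $T(\ql[G])$
induced by $g\mapsto g^l$, and put
$$\Log f=\frac1{|G|}\sum_g\eta(g)\,g\ \in T(\ql[G]),\qquad t=(1-\tfrac1l\Phi)\Log f .$$

{\em The element $t$ is integral.} Its coefficient at the class of $g$ is
$$t[g]=\frac1{|C_G(g)|}\Big(\eta(g)-\frac1l\sum_{v^l=g}\eta(v)\Big).$$
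For $g\notin Z$, with $U$ and $W$ as in Lemma {\sc b}, formula (4.1) turns this into
$$t[g]=\frac1{|W|}\Big((\log f_U)[g]-\sum_{v^l=g}(\log f_{Z\langle v\rangle})[v]\Big).$$
Substitute $\log f_V=-\sum_{n\ge1}(z_V)^n/n$. By Lemma {\sc b} each $n$ contributes an element
of $\zl$, so $t[g]\in\zl$. Next, $t$ has image $0$ in $\ql[G^\ab]$ because $f_G=1$. For
$g\in Z$ the coset $g[G,G]$ meets $Z$ only in $g$, so $t[g]$ is minus a sum of coefficients
already known to be integral.

{\em Removing $t$.} The ring $\zl[Z]$ is a product of unramified rings $R$, on each of which
$\Phi$ is the Frobenius. Applying (Q6) to the factors $R[P]$ of $\zl[G]$, we find a unit $y$
with image $1$ in $\zl[G^\ab]$ and $t=(1-\frac1l\Phi)\log y$. Since
$\Log\Det y=\log y$, dividing $f$ by $\Det y$ keeps $f_G=1$ and makes $t=0$. The powers of
$\Phi$ form a finite set, so $l$ is not an eigenvalue of $\Phi$, and $\Log f=0$. Thus the
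values of $f$ are now roots of unity, and each $f_U$ is a torsion unit congruent to $1$
modulo the radical.

{\em Now $f=1$.} Suppose that $f_V=1$ and $[V:U]=l$. By (Q6), the component of $f_U$ in a
factor $R[(U/Z)^\ab]$ is a group element $a$. By Lemma {\sc a}\,ii), $a-1$ is a trace for
$V/U$. The coefficient of $1$ in such a trace is divisible by $l$, so $a=1$. By descending
induction all $f_U$ are $1$, and so is $f$. \qed

\Section{5}{Proof of Theorem 4}

By Brauer's theorem $f$ commutes with $G(\qc/\ql)$. Let $m$ be the prime-to-$l$ part of
$|G|$, and put $R=\zl[\mu_m]$ and $\fo=R[\mu_l]$, with field of fractions $F$.

{\sc Claim\,:} \ {\em If $E\le G$ is nilpotent, then $f\circ\ind_E^G\in\Det\fo[E]^\times$.}

\proof Write $E=Z\times P$, with $P$ the Sylow $l$-subgroup. Then
$\fo[E]\simeq\prod_\beta M_{\beta(1)}(\fo[P])$, where $\beta$ runs through the irreducible
characters of $Z$. So it suffices that each function
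$\chi\mapsto f(\ind_E^G(\beta\otimes\chi))$ on $R(P)$ lie in $\Det\fo[P]^\times$. As $Z$ is
nilpotent, $\beta$ is induced from a linear character $\beta_0$ of a subgroup $Z_0$. By the
hypothesis for $Z_0\lhd Z_0\times P$ and Lemma {\sc a}\,i), Lemma {\sc c} applies to the
restriction of $f\circ\ind_{Z_0\times P}^G$ to $R(Z_0^\ab\times P)$. This restriction is
therefore $\Det y$ with $y\in\zl[Z_0^\ab\times P]^\times$, and our function is the
determinant of $\beta_0(y)\in\fo[P]^\times$. \qed

The group $G(F(\mu_{|G|})/F)$ is an $l$-group which fixes $\mu_m$. Hence in (Q7) the action
of $Q$ on $C$ is trivial, both for $p\ne l$ and for $p=l$. So
$1=\sum_jn_j\ind_{E_j}^G\theta_j$, where $E_j$ is nilpotent and $\theta_j$ is the character
of some $\rho_j:E_j\to GL_{r_j}(\fo)$. Write $f\circ\ind_{E_j}^G=\Det y_j$ by the Claim. Then
$$f(\chi)=\prod_j(\Det y_j)(\theta_j\cdot\res_G^{E_j}\chi)^{n_j}=\prod_j(\Det y_j')(\chi)^{n_j},$$
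where $y_j'\in GL_{r_j}(\fo[G])$ is the image of $y_j$ under $e\mapsto\rho_j(e)e$. As
$\fo[G]$ is semilocal, $f=\Det y$ for some $y\in\fo[G]^\times$.

It remains to descend. The rings $R$ and $\fo$ have the same residue field. With $\pi$ a
prime element of $\fo$, we can therefore write $y=y_0y_1^{l-1}$, where $y_0\in R[G]^\times$
and $y_1$ lies in the pro-$l$ group $1+\pi\fo[G]$. For $\sigma$ in the Galois group of
$\fo/R$ we have $\Det(y_1^\sigma)^{l-1}=\Det(y_1)^{l-1}$, by the equivariance of $f$. Hence
$\Det y_1^\sigma=\Det y_1$, the values being principal units. So
$\Det y_1^{l-1}=\prod_\sigma\Det y_1^\sigma$, which is the determinant of the image of $y_1$
under $\fo[G]\to M_{l-1}(R[G])$. Thus $f\in\Det R[G]^\times$, and (Q8) completes the
proof. \qed

\Section{6}{Proof of the Theorem}

Let $G=G(K/k)$ and assume $\mu=0$. Choose $\Theta_0\in K_1(\Lb G)$ with
$\partial\Theta_0=\mho$, by (Q1). For each open subgroup $U$ put
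$$c_U=\lambda_U/\delta_U(\Theta_0).$$
By (Q1) and (Q2), numerator and denominator have the same image under $\partial$. Hence
$c_U\in(\La U^\ab)^\times$.

{\sc Claim\,:} \ {\em If $N\lhd E$ are open subgroups of $G$ and $E/N$ is an $l$-group, then
$(c_U)_{N\le U\le E}$ is a count.}

\proof Replacing $k$ by $K^E$ and $\Theta_0$ by its restriction, we may assume $E=G$.
Represent $\Theta_0$ by a unit $x/s$ of $\Lb G$, with $x\in\La G$ and $s\in\Sigma$. With
$h_U$ as in Proposition 2,
$$c_U\cdot(1-h_U)\,\delta_U(x)=(1-h_U)\lambda_U\cdot\delta_U(s).$$
By Propositions 1 and 2, the right side is a count and so is
$b=((1-h_U)\delta_U(x))_U$. Some power of $h_U$ is an element $\gamma\ne1$ of $\Ga$, and
$1-h_U$ divides $1-\gamma\in\Sigma$. So every $b_U$ is a unit of $\Lb U^\ab$, and
Proposition 3 applies. \qed

By (1.1), the quotient $L_{K/k}/\Det\Theta_0$ takes $\ind_U^G\alpha$ to $\tilde\alpha(c_U)$.
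By Brauer's theorem all its values are therefore units in Iwasawa algebras of $\Ga_k$.
Composing with the augmentation, we obtain a homomorphism
$$f:R(G)\to(\qc)^\times\qquad\text{with}\qquad f(\ind_U^G\alpha)=\alpha(c_U).$$
By the Claim and Lemma {\sc a}\,i), Theorem 4 applies to $f$ on each finite quotient
$G/\Ga^{l^n}$. Units of $\zl[G/\Ga^{l^n}]$ lift to $\La G$, so the sets
$$\{\,y\in(\La G)^\times:\ \det\rho(y)=f(\chi)\text{ for every representation $\rho$ of
$G/\Ga^{l^n}$, with character }\chi\,\}$$
are non-empty. They are compact and decrease with $n$, so they have a common element $y$. It
satisfies $\alpha(\delta_Uy)=\alpha(c_U)$ for all $U$ and all $\alpha$ of finite order, that
is, $\delta_Uy=c_U$.

Put $\Theta=y\Theta_0$. Then $\partial\Theta=\mho$, since $y$ is a unit of $\La G$, and
$\delta_U\Theta=\lambda_U$ for every open $U$. By (1.1) and Brauer's theorem,
$\Det\Theta=L_{K/k}$. \qed

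\bigskip\medskip{\sc References}
\small
\begin{description}\itemsep0pt
\item[{\rm[Bo]}] Boltje, R., {\em A general theory of canonical induction formulae.}
J.~Algebra {\bf 206} (1998), 293--343
\item[{\rm[Bu]}] Burns, D., {\em On main conjectures in non-commutative Iwasawa theory and
related conjectures.} J.~reine angew.~Math. {\bf 698} (2015), 105--159
\item[{\rm[DR]}] Deligne, P. and Ribet, K., {\em Values of abelian $L$-functions at negative
integers over totally real fields.} Invent.~Math. {\bf 59} (1980), 227--286
\item[{\rm[Dr]}] Dress, A., {\em The ring of monomial representations, I.} J.~Algebra
{\bf 18} (1971), 137--157
\item[{\rm[Ka]}] Kakde, M.,\\
1. {\em The main conjecture of Iwasawa theory for totally real fields.} Invent.~Math.
{\bf 193} (2013), 539--626; arXiv:1008.0142\\
2. {\em Non-commutative $q$-expansions.} arXiv:1411.2729
\item[{\rm[Kt]}] Kato, K., {\em Iwasawa theory of totally real fields for Galois extensions
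of Heisenberg type.} Preprint (2006)
\item[{\rm[Ol]}] Oliver, R., {\em Whitehead Groups of Finite Groups.} LMS Lecture Note Series
{\bf 132} (1988)
\item[{\rm[RW]}] Ritter, J. and Weiss, A.,\\
1. {\em Toward equivariant Iwasawa theory.} manuscripta math. {\bf 109} (2002), 131--146\\
2. {\em $\cdots$, II.} Indag.~Math. {\bf 15} (2004), 549--572\\
3. {\em $\cdots$, III.} Math.~Ann. {\bf 336} (2006), 27--49\\
4. {\em Non-abelian pseudomeasures and congruences between abelian Iwasawa $L$-functions.}
Pure Appl.~Math.~Q. {\bf 4} (2008), 1085--1106\\
5. {\em Congruences between abelian pseudomeasures, II.} arXiv:1001.2091\\
6. {\em On the `main conjecture' of equivariant Iwasawa theory.} J.~Amer.~Math.~Soc.
{\bf 24} (2011), 1015--1050\\
7. {\em On uniqueness in equivariant Iwasawa theory.} arXiv:2608.22601
\item[{\rm[Se]}] Serre, J.-P.,\\
1. {\em Formes modulaires et fonctions z\^eta $p$-adiques.} Springer LNM {\bf 350} (1973),
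191--268\\
2. {\em Sur le r\'esidu de la fonction z\^eta $p$-adique d'un corps de nombres.}
C.~R.~Acad.~Sci.~Paris {\bf 287} (1978), s\'erie A, 183--188\\
3. {\em Linear Representations of Finite Groups.} Springer GTM {\bf 42} (1977)
\item[{\rm[Sh]}] Shimura, G., {\em The special values of the zeta functions associated with
Hilbert modular forms.} Duke Math.~J. {\bf 45} (1978), 637--679
\item[{\rm[SV]}] Schneider, P. and Venjakob, O., {\em $K_1$ of certain Iwasawa algebras,
after Kakde.} arXiv:1110.6362
\item[{\rm[Ta]}] Taylor, M.J., {\em Classgroups of Group Rings.} LMS Lecture Note Series
{\bf 91} (1984)
\item[{\rm[Ve]}] Venjakob, O., {\em On the work of Ritter and Weiss in comparison with
Kakde's approach.} arXiv:1110.6366
\item[{\rm[Wi]}] Wiles, A., {\em The Iwasawa conjecture for totally real fields.}
Ann.~of Math. {\bf 131} (1990), 493--540
\end{description}
\end{document}
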